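\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\B}{{\mathcal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PS}{\operatorname{PS}}

\begin{document}
\title[Generic Pure States]{Generic Pure States of Inner Quasidiagonal C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blackadar and Kirchberg that, for a separable C*-algebra,
inner quasidiagonality is equivalent to the existence of a separating family of quasidiagonal
irreducible representations. The proof applies Baire's theorem in the pure state space, and shows
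that the GNS representation of a generic pure state is quasidiagonal. We also show by example that
separability cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Blackadar and Kirchberg introduced the NF and strong NF algebras in \cite{BK1}, as two kinds of
generalized inductive limits of finite-dimensional C*-algebras. Among separable nuclear C*-algebras,
the NF algebras are the quasidiagonal ones. The strong NF algebras are those with the following
property \cite[4.5]{BK2}, which is modeled on Voiculescu's criterion for quasidiagonality \cite{Voi}.

\begin{Def}\label{InnerDef}
Let $A$ be a C*-algebra. Suppose that for each finite $F\subseteq A$ and each $\epsilon>0$ one can
find a representation $\pi$ of $A$ and a projection $P\in\pi(A)''$ of finite rank with
$$\|[P,\pi(x)]\|<\epsilon\quad\mbox{and}\quad\|P\pi(x)P\|>\|x\|-\epsilon\qquad(x\in F).$$
Then $A$ is called {\em inner quasidiagonal}.
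\end{Def}

A representation $\pi$ is {\em quasidiagonal} if there is a net of finite-rank projections $P_i$
converging strongly to $1$ with $\|[P_i,\pi(x)]\|\to0$ for all $x\in A$. When the algebra and the
Hilbert space are separable, the net can be taken to be a sequence, and even an increasing one
(Remark \ref{Incr}).

In Definition \ref{InnerDef} the representation may change with $F$ and $\epsilon$, and the problem is
to find irreducible representations which serve for all $F$ and $\epsilon$ at once. Special cases were
treated in \cite{BK2}. The general solution, the equivalence of (a) and (c) below, is the main theorem
of \cite{BK3}. We prove it by way of the additional condition (b).

\begin{Thm}\label{MThm}
For a separable C*-algebra $A$, unital or not, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is inner quasidiagonal.
\item[(b)] The pure states whose GNS representation is quasidiagonal form a dense $G_\delta$ in the
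space of pure states of $A$, with the weak* topology.
\item[(c)] The quasidiagonal irreducible representations of $A$ form a separating family.
\end{enumerate}
\end{Thm}

As in \cite{BK3}, this combines with \cite[4.5]{BK2} to give:

\begin{Cor}
The strong NF algebras are exactly the separable nuclear C*-algebras satisfying {\rm(c)}.
\end{Cor}

The only earlier proof of (a) $\Rightarrow$ (c) known to us is the one in \cite{BK3}. It builds a
representation from a tower of finite-dimensional Hilbert spaces and approximately compatible
``pure matricial states.'' The tower requires extension and approximation theorems for such states,
Kadison's transitivity theorem, and an embedding into a quotient of a product of matrix algebras. One
must then check that the limit exists and is multiplicative, irreducible, and quasidiagonal.

None of these steps occurs in the present proof, which rests on two observations. First,
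asymptotically commuting projections converge strongly to $1$ as soon as they all fix one cyclic
vector, so they need not be compatible with each other in any other way. Second, the existence of an
almost commuting finite-rank projection fixing the GNS vector is an open condition on the state.
Baire's theorem then produces the representation, which is irreducible because the state is pure.

The other ingredients are not new. The use of Baire category to find irreducible representations goes
back to Dixmier's proof that separable prime C*-algebras are primitive \cite{Dix60}, and Blackadar and
Kirchberg point out that their method also yields that theorem \cite[4.3]{BK3}. Our Lemma
\ref{Norming} is a variant of the elementary first step \cite[4.1]{BK3} of their construction. Lemma
\ref{Dense} is classical (cf.\ \cite[3.4.1]{Dix}); similar density arguments are used for residually
finite-dimensional algebras in \cite{EL} and for quasidiagonal algebras in \cite{Bro}. We prove both
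lemmas, so Theorem \ref{MThm} will depend only on basic representation theory and the theorems of
Baire, Hahn--Banach, and Milman.

The proof occupies Sections 2--4. Section 5, which is independent of it, gives a nonseparable algebra
satisfying (a) but not (c). This answers a question left open in \cite[Section 5]{BK3}.

\section{Outline of the Proof}

We may assume $A\neq0$. Let $Q(A)$ be the weak* compact convex set of positive functionals on $A$ of
norm at most $1$. Its nonzero extreme points are the pure states \cite[2.5.5]{Dix}, and we denote the
space of these by $\PS(A)$. If $A$ is separable, the topology of $Q(A)$ is given by a metric $d$, and
the set of non-extreme points is the union of the compact sets
$$\{(\alpha+\beta)/2\,:\,\alpha,\beta\in Q(A),\ d(\alpha,\beta)\geq1/k\}\qquad(k\in\N).$$
So, as is well known, $\PS(A)$ is a $G_\delta$ in a compact metric space, and Baire's theorem holds
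in it.

Write $(\pi_\varphi,\cH_\varphi,\xi_\varphi)$ for the GNS triple of a state $\varphi$. For a finite
set $F$ of self-adjoint elements of $A$ and $\epsilon>0$, let $U(F,\epsilon)$ be the set of
$\varphi\in\PS(A)$ for which there is a finite-rank projection $P$ on $\cH_\varphi$ with
$$P\xi_\varphi=\xi_\varphi\quad\mbox{and}\quad\|[P,\pi_\varphi(x)]\|<\epsilon\qquad(x\in F).$$
We will show in Sections 3 and 4 respectively that:
\begin{enumerate}
\item[(i)] $U(F,\epsilon)$ is open in $\PS(A)$.
\item[(ii)] If $A$ is inner quasidiagonal, $U(F,\epsilon)$ is dense in $\PS(A)$.
\end{enumerate}

Granting these, let $A$ be separable and inner quasidiagonal, and let $(x_n)$ be a dense sequence in
its self-adjoint part. By Baire's theorem,
$$G=\bigcap_{n=1}^\infty U(\{x_1,\dots,x_n\},1/n)$$
is a dense $G_\delta$ in $\PS(A)$. Let $\varphi\in G$, and let $P_n$ be a projection witnessing that
$\varphi$ is in the $n$'th set. Then $\|[P_n,\pi_\varphi(x)]\|\to0$ when $x$ is one of the $x_j$, hence
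for all $x\in A$. Since $P_n\xi_\varphi=\xi_\varphi$,
$$(1-P_n)\pi_\varphi(x)\xi_\varphi=[\pi_\varphi(x),P_n]\xi_\varphi\to0\qquad(x\in A).$$
As $\xi_\varphi$ is cyclic, $P_n\to1$ strongly. So the irreducible representation $\pi_\varphi$ is
quasidiagonal. If $0\neq b\in A$, the nonempty open set $\{\varphi\in\PS(A):\varphi(b^*b)>0\}$ meets
$G$, so the $\pi_\varphi$ with $\varphi\in G$ form a separating family. This proves
(a) $\Rightarrow$ (c). The last step also proves (b) $\Rightarrow$ (c).

For the easy implication (c) $\Rightarrow$ (a) we recall the usual argument (cf.\ \cite[2.4]{BK2}).
Let a finite $F\subseteq A$ and $\epsilon>0$ be given. The direct sum of a separating family is
isometric, so there are pairwise inequivalent quasidiagonal irreducible representations $\pi_k$ on
$\cH_k$ ($1\leq k\leq r$) whose direct sum $\pi$ satisfies $\|\pi(x)\|>\|x\|-\epsilon$ for $x\in F$.
By Schur's lemma, $\pi(A)''=\bigoplus_k\B(\cH_k)$. Taking direct sums of the projections for the
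$\pi_k$, we get finite-rank projections $P_n\in\pi(A)''$ which asymptotically commute with $\pi(A)$
and converge strongly to $1$. Then $\|P_n\pi(x)P_n\|\to\|\pi(x)\|$, so $P_n$ is as in Definition
\ref{InnerDef} for large $n$.

\begin{rem}\label{Incr}
The following standard perturbation identifies $G$ and gives increasing projections. Let $(P_n)$
witness quasidiagonality of a representation on $\cH$, and let $E$ be a finite-rank projection on
$\cH$. Since $\|P_nE-E\|\to0$, the projections $E_n\leq P_n$ onto $P_nE\cH$ converge in norm to $E$. So
there are unitaries $u_n$ with $\|u_n-1\|\to0$ and $u_nE_nu_n^*=E$ for large $n$. The projections
$u_nP_nu_n^*$ eventually dominate $E$, and $\|u_nP_nu_n^*-P_n\|\to0$.

Taking $E$ to be the projection onto $\C\xi_\varphi$ shows that $G$ contains every pure state
$\varphi$ with $\pi_\varphi$ quasidiagonal. Thus $G$ is exactly the set in (b), and
(a) $\Rightarrow$ (b). Applying the perturbation repeatedly, with $E$ the projection last chosen, turns
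a subsequence of $(P_n)$ into an increasing sequence which still witnesses quasidiagonality.
\end{rem}

\section{Varying the Pure State}

Separability plays no role in this section or the next. Fix a finite set $F$ of self-adjoint elements
of $A$, and $\epsilon>0$. States and representations are extended unitally to the unitization
$\tilde A$.

\begin{Lem}\label{Open}
$U(F,\epsilon)$ is open in $\PS(A)$.
\end{Lem}

\begin{proof}
Let $\varphi\in U(F,\epsilon)$, with projection $P$. Take a basis of $P\cH_\varphi$ beginning with
$\xi_\varphi$, and move the other basis vectors slightly into the dense subspace
$\pi_\varphi(A)\xi_\varphi$. The projection onto the span moves only slightly in norm. So we may assume
that $P\cH_\varphi$ has a basis $\pi_\varphi(a_1)\xi_\varphi,\dots,\pi_\varphi(a_n)\xi_\varphi$ with
$a_j\in\tilde A$ and $a_1=1$.

For $\psi\in\PS(A)$, let $T_\psi:\C^n\to\cH_\psi$ send the $j$'th standard basis vector to
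$\pi_\psi(a_j)\xi_\psi$. For each $b\in\tilde A$, the matrix
$$T_\psi^*\pi_\psi(b)T_\psi=\big(\psi(a_i^*ba_j)\big)_{i,j}\in\M_n$$
is a continuous function of $\psi$. In particular, $T_\psi^*T_\psi$ is invertible for $\psi$ in a
neighborhood of $\varphi$. On this neighborhood $I_\psi=T_\psi(T_\psi^*T_\psi)^{-1/2}$ is an isometry,
and $V_\psi(b)=I_\psi^*\pi_\psi(b)I_\psi\in\M_n$ is continuous in $\psi$. The projection
$P_\psi=I_\psi I_\psi^*$ onto the range of $T_\psi$ fixes $\xi_\psi$ because $a_1=1$, and
$P_\varphi=P$. For self-adjoint $x$,
$$\|[P_\psi,\pi_\psi(x)]\|^2=\|(1-P_\psi)\pi_\psi(x)I_\psi\|^2=\|V_\psi(x^2)-V_\psi(x)^2\|.$$
The right side is continuous in $\psi$, and for $x\in F$ it is less than $\epsilon^2$ at
$\psi=\varphi$. Hence $P_\psi$ witnesses $\psi\in U(F,\epsilon)$ for all $\psi$ near $\varphi$.
\end{proof}

\section{Finding Enough Pure States}

Statement (ii) is the combination of two lemmas. Inner quasidiagonality enters only in the first.

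\begin{Lem}\label{Norming}
If $A$ is inner quasidiagonal and $a\in A$ is positive and nonzero, then
$$\sup\{\varphi(a)\,:\,\varphi\in U(F,\epsilon)\}=\|a\|.$$
\end{Lem}

\begin{proof}
Let $0<\delta<\min(\epsilon,\|a\|)$. Apply Definition \ref{InnerDef} to $F\cup\{a\}$ and $\delta$ to
get a representation $\pi$ on $\cH$ and a finite-rank projection $P$ in $M=\pi(A)''$. Put
$\lambda=\|P\pi(a)P\|>\|a\|-\delta$. In the finite-dimensional C*-algebra $PMP$, choose a minimal
projection $e$ under the spectral projection of $P\pi(a)P$ for the eigenvalue $\lambda$, and let
$\xi\in e\cH$ be a unit vector. Then
$$eMe=\C e,\qquad P\xi=\xi,\qquad\langle\pi(a)\xi,\xi\rangle=\lambda>0.$$

The subspace $\cH_0=\overline{M\xi}$ reduces $M$, and $e\cH_0=\C\xi$ since $eM\xi=eMe\xi$. The
subrepresentation $\rho$ of $\pi$ on $\cH_0$ is nonzero, and it is irreducible. Indeed, an operator
$S\in\rho(A)'$, extended by zero on $\cH_0^\perp$, lies in $\pi(A)'=M'$. So $S\xi=eS\xi=c\xi$ for a
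scalar $c$, and then $Sm\xi=cm\xi$ for all $m\in M$.

Thus $\varphi=\langle\rho(\cdot)\xi,\xi\rangle$ is a pure state with GNS triple $(\rho,\cH_0,\xi)$.
Since $P\in M$, it restricts to a finite-rank projection on $\cH_0$, and this restriction witnesses
$\varphi\in U(F,\epsilon)$. Finally, $\varphi(a)=\lambda>\|a\|-\delta$.
\end{proof}

For the second lemma, recall Milman's theorem \cite[3.25]{Rud}: if the closed convex hull of a subset
$U$ of a Hausdorff locally convex space is compact, then its extreme points lie in the closure of $U$.

\begin{Lem}\label{Dense}
Let $U\subseteq\PS(A)$, and suppose $\sup_{\varphi\in U}\varphi(a)=\|a\|$ for every nonzero positive
$a\in A$. Then $U$ is dense in $\PS(A)$.
\end{Lem}

\begin{proof}
Let $C\subseteq Q(A)$ be the weak* closed convex hull of $U$, let $A^*_+$ be the cone of positive
functionals, and let $\psi\in\PS(A)$. Since $C$ is compact, the convex set $C-A^*_+$ is weak* closed.
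If it did not contain $\psi$, the Hahn--Banach theorem would give a self-adjoint $a\in A$ with
$$\psi(a)>\sup\{\omega(a)-\theta(a)\,:\,\omega\in C,\ \theta\in A^*_+\}.$$
Finiteness of the supremum forces $\theta(a)\geq0$ for all $\theta\in A^*_+$, i.e.\ $a\geq0$. But then
the supremum is $\|a\|$, and $\psi(a)>\|a\|$ is impossible.

So $\psi+\theta\in C$ for some $\theta\in A^*_+$. Since $1+\|\theta\|=\|\psi+\theta\|\leq1$, we have
$\theta=0$ and $\psi\in C$. Being extreme in $Q(A)$, $\psi$ is extreme in $C$, and so it lies in the
closure of $U$.
\end{proof}

Lemma \ref{Open} is (i), and Lemmas \ref{Norming} and \ref{Dense} give (ii). Theorem \ref{MThm} is
now proved.

\section{The Nonseparable Case}

For a nonseparable algebra the sets $U(F,\epsilon)$ are still open and dense, but uncountably many of
them are needed, and their intersection can be empty. We obtain an example by placing an obstruction
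to quasidiagonality over each point of the Cantor set.

We use three facts about the reduced C*-algebra $D=C^*_r(\mathbb{F}_2)$ of the free group on two
generators. It is simple \cite{Pow}; it has no faithful quasidiagonal representation (\cite{Ros}, see
also \cite[Chapter 7]{BO}); and it embeds unitally in $\prod_n\M_n/\bigoplus_n\M_n$ \cite{HT}. We also
use that every irreducible representation of a C*-subalgebra is a subrepresentation of the restriction
of an irreducible representation of the whole algebra \cite[2.10.2]{Dix}.

\begin{Prop}
There is a unital inner quasidiagonal C*-algebra with no quasidiagonal irreducible representation.
\end{Prop}

\begin{proof}
Let $J=\bigoplus_n\M_n$, and let $B\subseteq\prod_n\M_n$ be the preimage of $D$, so that $B/J\cong D$.
Let $X=\{0,1\}^\N$. For distinct $s,t\in X$, let $n(s,t)$ be the first coordinate at which they differ.
For finite $S\subseteq X$, let $A_S$ be the C*-subalgebra of
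$$\prod_{s\in X\setminus S}\ \bigotimes_{t\in S}\M_{n(s,t)}$$
generated by the scalar sections $s\mapsto f(s)1$, for $f\in C(X)$, and the sections $\iota_t(b)$, for
$t\in S$ and $b=(b_n)\in B$. Here the value of $\iota_t(b)$ at $s$ is $b_{n(s,t)}$ in the $t$'th tensor
factor and $1$ in the others.

Evaluation at $s$ is a finite-dimensional representation $\sigma_s$ of $A_S$, irreducible since
$J\subseteq B$. For $t\in S$ the function $n(\cdot,t)$ is locally constant on $X\setminus S$, so
$s\mapsto\|\sigma_s(a)\|$ is continuous for each $a\in A_S$. If $S\subseteq S'$, restricting sections
and tensoring with $1$ gives a *-homomorphism $A_S\to A_{S'}$ which respects the generators. It is
isometric because $X\setminus S'$ is dense in $X$. Let $A$ be the inductive limit of the $A_S$. Its
center contains $C(X)$.

To see that $A$ is inner quasidiagonal, it suffices by density to check Definition \ref{InnerDef} for
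$F$ contained in some $A_S$. Choose distinct $s_1,\dots,s_r\in X\setminus S$ with
$\max_k\|\sigma_{s_k}(x)\|>\|x\|-\epsilon$ for $x\in F$. Let $\pi_k$ be an irreducible representation
of $A$ whose restriction to $A_S$ contains $\sigma_{s_k}$, and let $P_k$ be the projection onto the
space of $\sigma_{s_k}$. Then $\pi_k(f)=f(s_k)1$ for $f\in C(X)$, so the $\pi_k$ are pairwise
inequivalent. Hence, with $\pi=\bigoplus_k\pi_k$, the finite-rank projection $P=\bigoplus_kP_k$ lies in
$\pi(A)''$. It commutes with $\pi(F)$, and $\|P\pi(x)P\|>\|x\|-\epsilon$ for $x\in F$.

Now let $\pi$ be any irreducible representation of $A$. There is a $t\in X$ with $\pi(f)=f(t)1$ for all
$f\in C(X)$. The unital *-homomorphism $\iota_t:B\to A$ sends the unit of $\M_n\subseteq J$ to the
characteristic function of the clopen set $\{s\neq t:n(s,t)=n\}$, and this function vanishes at $t$.
So $\pi\circ\iota_t$ annihilates $J$ and induces a unital representation of $D$. This representation is
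faithful since $D$ is simple, so it is not quasidiagonal. Therefore $\pi$ is not quasidiagonal.
\end{proof}

\end{document}
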